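\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\D}{{\cal D}}
\newcommand{\cP}{{\cal P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
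\newcommand{\Proof}{\noindent{\em Proof. }}
\newcommand{\Remark}{\noindent{\em Remark. }}
\newcommand{\QED}{\quad Q.E.D.\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\roman{enumi})}

\title{\Large\bf Quasi-Exactly Solvable Lie Superalgebras\\
of Differential Operators of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite-dimensional Lie superalgebras of $2\times2$ matrix
differential operators on the complex line, with no bound on the order. If the
bracket of odd elements does not vanish identically, such a superalgebra is
algebraically equivalent either to a first-order one or to exactly one of eleven
exceptional second-order superalgebras. The remaining superalgebras with nonzero
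odd subspace are described up to isomorphism. We then decide which of them
preserve a finite-dimensional space of functions, and find all these spaces.
The quasi-exactly solvable superalgebras with nonzero odd bracket fall into
five families. For every $m$ there is one whose quasi-exactly solvable
realizations all have order at least $m$.
\end{abstract}

\section{Introduction}

A Lie algebra or superalgebra of differential operators is called
\emph{quasi-exactly solvable} (QES) if it preserves a nonzero
finite-dimensional space of functions. Any Hamiltonian which is a polynomial in
its generators preserves the same space, so that a part of its spectrum is
given by a matrix eigenvalue problem. For two-component wave functions the
relevant objects are Lie superalgebras of $2\times2$ matrix operators, graded
by the splitting into diagonal and antidiagonal parts, \cite{ST}, \cite{BK},
\cite{FGR96}. Finkel, Gonz\'alez-L\'opez and Rodr\'\i guez, \cite{FGR},
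classified the finite-dimensional superalgebras of this kind consisting of
\emph{first-order} operators, together with their finite-dimensional modules.
Their result extends the classification of scalar first-order algebras, for
which see \cite{KO}.

The construction of QES Hamiltonians does not require first-order generators,
and higher-order ones appear naturally. The odd operators preserving pairs of
polynomials of degrees $n$ and $n-\Delta$ have order $\Delta$, although for
$\Delta\geq2$ they generate an infinite-dimensional superalgebra, \cite{FGR96}.
For $\Delta=2$ one can recover $\mathfrak q(2)$ by giving up the grading of the
matrices, \cite{DV}, \cite{BH}. The closest classification results in higher
order that we know of concern scalar operators. Rausch de Traubenberg,
Slupinski and Tanas\u a, \cite{RST}, found up to isomorphism the
finite-dimensional Lie algebras of operators with polynomial coefficients, and
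the realizations of $\fsl_2$ with a first-order Cartan generator are described
in \cite{PT}.

The aim of this paper is to remove the restriction on the order from the
classification of \cite{FGR}, allowing arbitrary analytic coefficients. The
main result, Theorem~\ref{thm.main}, states that when the odd bracket is
nonzero the order can always be reduced to one, with exactly eleven exceptions.
The reduction does not preserve quasi-exact solvability, and new QES
superalgebras do appear in every order. They are found in
Theorems~\ref{thm.crit} and~\ref{thm.qes}. The equivalence we use is finer than
isomorphism, but coarser than the equivalence under changes of variable and
gauge transformations used in \cite{FGR}. We do not attempt a classification
under the latter, which in higher order would contain the classification of
commuting operators and of the solutions of the string equation.

Section~2 collects the facts on scalar operators that we need. The main one is
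the commutativity of centralizers, which is also the basic tool of \cite{RST}.
In Section~3 we define the equivalence and state the classification. Normal
forms for the even subalgebras are obtained in Section~4, and the odd subspaces
are determined in Section~5. Section~6 deals with the QES superalgebras and
their modules. None of the proofs relies on the tables of \cite{FGR}.

\section{Lie algebras of differential operators}

We work locally. Let $K$ be the field of meromorphic functions on a disc, which
may be shrunk when necessary. Let $\D=K[\pa]$, with $\pa=d/dz$, and let
$\Psi=K((\pa^{-1}))$ be the skew field of formal pseudodifferential operators.
An operator is \emph{constant} if it belongs to $\CC$. In a product the orders
add and the leading coefficients multiply, while
\begin{equation}\label{poisson}
[a\pa^m+\cdots,\,b\pa^n+\cdots]=(mab'-na'b)\,\pa^{m+n-1}+\cdots.
\end{equation}
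We write $C(x)$ for the centralizer of $x$ in $\Psi$. The following lemma is
classical and goes back to Schur; see \cite{Am}, \cite{Go}.

\begin{lemma}\label{lem.cent}
If $x\in\Psi$ is not constant, then $C(x)$ is a commutative field. Either
$C(x)=\CC((t))$ with $\ord t<0$, or $C(x)$ embeds in $K$. The first alternative
holds if $\ord x\neq0$.
\end{lemma}

\Proof Let $\ord x\neq0$. By \eqref{poisson}, two elements of $C(x)$ of the
same order have proportional leading coefficients. The orders occurring in
$C(x)$ form a group $d\mathbb Z$, $d>0$. If $t\in C(x)$ has order $-d$,
successive subtraction of multiples of powers of $t$ gives $C(x)=\CC((t))$. If
$\ord x=0$ and the leading coefficient $a$ is constant, replace $x$ by $x-a$.
If $a'\neq0$, then \eqref{poisson} shows that all nonzero elements of $C(x)$
have order zero, so the leading coefficient embeds $C(x)$ in $K$.\QED

We shall often use the following consequences. The third one holds simply
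because $\Psi$ has no zero divisors.
\begin{itemize}
\item[(C1)] An operator commuting with two noncommuting operators is constant.
\item[(C2)] If $x$ and $x'$ are nonconstant and commute, then $C(x)=C(x')$.
\item[(C3)] An operator which is algebraic over $\CC$ is constant.
\end{itemize}
The next lemma adapts a standard argument for the Weyl algebra, \cite{Di}.

\begin{lemma}\label{lem.ore}
Let $x$ be nonconstant, let $F=C(x)$, and suppose that $0\neq[y,x]\in F$. Then
$\ad y$ is a derivation of $F$ with field of constants $\CC$, and
$$
\ker(\ad x)^{k+1}=F\oplus Fy\oplus\cdots\oplus Fy^k,\qquad k\geq0.
$$
\end{lemma}

\Proof If $a\in F$, then $[[y,a],x]=[[y,x],a]=0$, so $[y,F]\subset F$. The
constants are given by (C1). By induction, $(\ad x)^k$ annihilates $Fy^j$ for
$j<k$ and maps $ay^k$ to $k!\,a[x,y]^k$. This shows that the sum is direct and
lies in the kernel. If $(\ad x)^{k+1}w=0$, then $(\ad x)^kw\in F$, so
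$(\ad x)^k(w-ay^k)=0$ for a suitable $a\in F$. We conclude by induction.\QED

Thus $F[y]$ is the ring of differential operators over the differential field
$(F,\ad y)$. In particular, the degree in $y$ is additive.

\begin{lemma}\label{lem.embed}
Every finitely generated subalgebra of $F[y]$ embeds in $\D$, over some disc,
in such a way that the degree in $y$ becomes the order. Every finitely
generated subalgebra of the centralizer of a nonconstant operator embeds in
$K$.
\end{lemma}

\Proof We use Seidenberg's theorem, \cite{Se}, \cite[Theorem~1]{PPR}: if $k$ is
a countably generated differential field of meromorphic functions on a domain,
then every finitely generated differential field extension of $k$ embeds over
$k$ in the meromorphic functions on a subdomain.

Let $F_0\subset F$ be the differential field generated over $\mathbb Q$ by the
coefficients of the generators. Its field of constants $k=F_0\cap\CC$ is
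countable, so $F_0$ embeds in $K$ over $k$. Elements of $F_0$ which are
linearly independent over $k$ have a nonzero Wronskian. Hence both they and
their images are linearly independent over $\CC$, and the embedding extends
$\CC$-linearly to an embedding of $\CC F_0$. Now send $y$ to $\pa$. The second
statement follows from Lemma~\ref{lem.cent} and the same argument applied to
$(\CC((t)),d/dt)$.\QED

\begin{lemma}\label{lem.solv}
Let $\fg\subset\Psi$ be a finite-dimensional solvable nonabelian Lie algebra
containing $\CC$, and let $U\subset\Psi$ be a finite-dimensional space with
$[\fg,U]\subset U$. Then there are $x,y\in\fg$ as in Lemma~\ref{lem.ore} such
that $\fg\subset F+Fy$ and $U\subset F[y]$.
\end{lemma}

\Proof It suffices to find a nonconstant $x\in\fg$ such that
$[\fg,x]\subset\CC x+\CC$ and $\ad x$ is nilpotent on $U$. Indeed, $\fg$ is not
contained in the commutative field $C(x)$, so some $y\in\fg$ has
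$0\neq[y,x]\in C(x)$. Since $(\ad x)^2\fg=0$, Lemma~\ref{lem.ore} then applies.

Let $\fg'=[\fg,\fg]$. If $\fg'\neq\CC$, Lie's theorem applied to
$(\fg'+\CC)/\CC$ gives a nonconstant $x\in\fg'$ with
$[\fg,x]\subset\CC x+\CC$. By the same theorem, $\fg'$ acts nilpotently on $U$.

If $\fg'=\CC$, choose $u,v\in\fg$ with $[u,v]=1$, so that $\ad u$ and $\ad v$
commute. Suppose that they have joint eigenvectors $w,w'\in U$ with linearly
independent eigenvalues $(\alpha,\beta)$ and $(\alpha',\beta')$. Then $w$
commutes with $a=\beta u-\alpha v$, and $w'$ commutes with
$a'=\beta'u-\alpha'v$, while $[a,a']\neq0$. The operator $ww'(w'w)^{-1}$
commutes with $u$ and $v$ and has leading coefficient $1$, so it equals $1$ by
(C1). Now (C2) gives $C(a)=C(w)=C(w')=C(a')$, which is absurd. Hence all joint
eigenvalues lie on a line through the origin, and some nonzero combination $x$
of $u$ and $v$ acts nilpotently on $U$.\QED

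We turn to $\fsl_2$, with basis $e,h,f$ satisfying $[h,e]=2e$, $[h,f]=-2f$,
$[e,f]=h$. Consider two embeddings $a\mapsto a_i$ of $\fsl_2$ in $\Psi$,
$i=1,2$. By (C1) their Casimir operators are constant, say
\begin{equation}\label{casimir}
(h_i+1)^2+4f_ie_i=\nu_i^2\in\CC.
\end{equation}
Let $\Psi_{ij}$ denote $\Psi$ with the action $a\cdot P=a_iP-Pa_j$. A nonzero
$P\in\Psi_{ij}$ is \emph{primitive of weight $k$} if $e\cdot P=0$ and
$h\cdot P=kP$. If $P$ and $P'$ are two such vectors, then $P'P^{-1}$ commutes
with $e_i$ and $h_i$. We thus have:
\begin{itemize}
\item[(C4)] Primitive vectors of the same weight in $\Psi_{ij}$ are
proportional.
\end{itemize}

A \emph{Weyl pair} is a pair $x,y\in\Psi$ with $[y,x]=1$. The Weyl algebra is
simple, so $x\mapsto z$, $y\mapsto\pa$ identifies the algebra generated by a
Weyl pair with the operators with polynomial coefficients. This algebra is the
direct sum of the spaces $W_k$ spanned by the powers $(\alpha x+\beta y)^k$.
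Recall that $W_2\simeq\fsl_2$ has Casimir $1/4$, that $W_k$ is an irreducible
$W_2$-module of highest weight $k$, and that $[W_1,W_k]=W_{k-1}$. A Weyl pair
also defines, for each $n\in\CC$, the embedding
\begin{equation}\label{Jn}
J_n:\qquad e\mapsto y,\qquad h\mapsto n-2xy,\qquad f\mapsto nx-x^2y,
\end{equation}
whose Casimir is $(n+1)^2$. We denote its image by $\fj_n$.

Part ii) of the following lemma is proved for the Weyl algebra in
\cite[Section~4.1]{RST}, and we follow the argument given there.

\begin{lemma}\label{lem.levi}
\begin{enumerate}
\item Let $\fl\subset\Psi$ be isomorphic to $\fsl_2$, and let $V\subset\Psi$ be
a two-dimensional irreducible $\ad\fl$-module. Then $V=W_1$ and $\fl=W_2$ for
some Weyl pair.
\item A finite-dimensional nonsolvable Lie subalgebra of $\Psi$ is of the form
$\fl$, $\fl\oplus\CC$ or $W_2\oplus W_1\oplus\CC$, where $\fl\simeq\fsl_2$.
\end{enumerate}
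\end{lemma}

\Proof Let $v$ be primitive of weight $k\geq1$ for $\ad\fl$, and put $w=[f,v]$.
Since $[e,w]=kv\neq0$, we have $w\notin C(e)=C(v)$. Hence $[v,w]\neq0$, and
this operator is primitive of weight $2k-2$.

For $k=1$ it is a nonzero constant by (C4), so $V=W_1$ for a Weyl pair. Each
$a\in\fl$ acts on $W_1$ like an element of $W_2$, from which it differs by a
constant by (C1). Taking commutators we get $\fl=W_2$. This proves i).

In a semisimple algebra of rank at least two, a nonzero Cartan element
annihilated by a root commutes with a copy of $\fsl_2$. By (C1) it would be
constant and hence central, which is impossible. The Levi factor in ii) is
therefore $\fsl_2$. The largest weight $k$ of the algebra satisfies
$2k-2\leq k$, so $k\leq2$. Now apply (C4) and i).\QED

\section{Lie superalgebras of differential operators}

Let $\fD$ be the Lie superalgebra of $2\times2$ matrices over $\D$, in which
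the diagonal matrices are even and the antidiagonal ones are odd. We identify a
scalar operator with the corresponding scalar matrix. We denote the Pauli
matrices by $\si_1,\si_2,\si_3$, and set
$$
\si^+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
\si^-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\fa_0=\lan1,\si_3\ran,\quad M=\lan\si^+,\si^-\ran.
$$
Writing $(P,Q)$ for $P\si^++Q\si^-$, the brackets involving odd elements are
\begin{align}
[\diag(A,B),(P,Q)]&=(AP-PB,\;BQ-QA),\label{br1}\\
\{(P,Q),(P',Q')\}&=\diag(PQ'+P'Q,\;QP'+Q'P).\label{br2}
\end{align}
From now on $\fS=\fS_0\oplus\fS_1$ is a finite-dimensional graded subalgebra of
$\fD$ with $\fS_1\neq0$. We call $\fS$ \emph{first-order} if all its entries
have order at most one. Let $\pi_1$ and $\pi_2$ be the projections of $\fS_0$
on its diagonal entries, and let $U^+$ and $U^-$ be the spaces of entries $P$
and $Q$ of the elements of $\fS_1$.

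A complex vector space is not a finite union of proper subspaces. Hence, if
$U^+$ and $U^-$ are both nonzero, there is $(P,Q)\in\fS_1$ whose entries avoid
any finite collection of proper subspaces of $U^+$ and $U^-$. We refer to such
an element as \emph{generic}. It follows from \eqref{br2} that
$\{\fS_1,\fS_1\}=0$ if and only if $U^+=0$ or $U^-=0$. In this case we say that
$\fS$ is \emph{triangular}.

Two superalgebras of matrices over $\Psi$ are \emph{algebraically equivalent}
if they are related by a sequence of operations of the following two types:
\begin{enumerate}
\item conjugation by an invertible diagonal or antidiagonal matrix over $\Psi$;
\item applying to all entries an injective homomorphism from the $\CC$-algebra
they generate into $\Psi$, possibly over another disc.
\end{enumerate}
Changes of variable, gauge transformations, Darboux transformations and the
Fourier transform are all of this form. An algebraic equivalence is an
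isomorphism which also preserves every polynomial relation between the
generators, such as the value of a Casimir operator. We shall mostly use
conjugation by $\diag(1,G)$, whose effect is
\begin{equation}\label{conj}
\diag(A,B)\mapsto\diag(A,GBG^{-1}),\qquad (P,Q)\mapsto(PG^{-1},GQ).
\end{equation}
Conjugating by $\si_1$ if necessary, we assume that $U^+\neq0$.

\medskip
\Remark In higher order it is natural to allow operations of type ii). Any
solution $x,y\in\D$ of the string equation $[y,x]=1$, \cite{Do}, can be
substituted for $z,\pa$ in a superalgebra with polynomial coefficients. An
example is $y=\pa^2+u$, $x=\pa^3+\frac32u\pa+\frac34u'$, where $u$ is a
Painlev\'e transcendent satisfying $u''+3u^2+4z=0$.
\medskip

In the next two theorems the spaces $W_k$ are those of the pair $z,\pa$. Thus
$W_0=\CC$, $W_1=\lan z,\pa\ran$ and $W_2=\lan z^2,\,z\pa+\frac12,\,\pa^2\ran$.

\begin{thm}\label{thm.main}
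Let $\fS$ be a finite-dimensional graded subalgebra of $\fD$, of arbitrary
order, with $\{\fS_1,\fS_1\}\neq0$. Then $\fS$ is algebraically equivalent
either to a first-order superalgebra or to exactly one of the eleven
superalgebras in Table~1. None of these eleven is isomorphic to a first-order
or to a QES subalgebra of $\fD$.
\end{thm}

\begin{table}[ht]
\caption{The exceptional superalgebras, with
$\fS_0=W_2\oplus V\oplus\fz$ and $\fS_1=M_0\oplus W_1M_1\oplus W_2M_2$.}
\begin{center}\small
\begin{tabular}{c|c|c|c|c|c|c}
Label & $V$ & $\fz$ & $M_0$ & $M_1$ & $M_2$ & Dimension\\
\hline\hline
$E_1$ & $W_1$ & $\CC$ & $\CC\si_1$ & $0$ & $0$ & $6|1$\\
$E_2$ & $W_1$ & $\CC$ & $\CC\si_1$ & $\CC\si_1$ & $0$ & $6|3$\\
$E_3$ & $W_1$ & $\CC$ & $M$ & $0$ & $0$ & $6|2$\\
$E_4$ & $W_1$ & $\fa_0$ & $M$ & $0$ & $0$ & $7|2$\\
$E_5$ & $W_1$ & $\CC$ & $M$ & $\CC\si^+$ & $0$ & $6|4$\\
$E_6$ & $W_1$ & $\fa_0$ & $M$ & $\CC\si^+$ & $0$ & $7|4$\\
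$E_7$ & $W_1$ & $\CC$ & $M$ & $\CC\si_1$ & $0$ & $6|4$\\
$E_8$ & $W_1$ & $\fa_0$ & $M$ & $M$ & $0$ & $7|6$\\
$E_9$ & $W_1$ & $\CC$ & $M$ & $\CC\si^+$ & $\CC\si^+$ & $6|7$\\
$E_{10}$ & $W_1$ & $\fa_0$ & $M$ & $\CC\si^+$ & $\CC\si^+$ & $7|7$\\
\hline
$E_{11}$ & $0$ & $\CC$ & $\CC\si_2$ & $\CC\si_1$ & $0$ & $4|3$
\end{tabular}
\end{center}
\end{table}

\Remark Normal forms for the first-order superalgebras are given in
\cite[Tables~1--4]{FGR}. The superalgebras $E_2$ and $E_8$ are the well-known
$N=1$ and $N=2$ super-Schr\"odinger algebras, \cite{BeH}, \cite{DH}, and
$E_{11}\simeq\osp(1|2)\oplus\mathfrak q(1)$.

\begin{thm}\label{thm.tri}
Let $\fS$ be triangular.
\begin{enumerate}
\item If $\fS_0$ is solvable, then $\fS$ is isomorphic to a superalgebra
$\tilde\fS_0\oplus U\si^+$, where $\tilde\fS_0$ is first-order and $U\subset\D$
is a finite-dimensional $\tilde\fS_0$-module under \eqref{br1}.
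\item Otherwise $\fS$ is isomorphic to
$$
(W_2\oplus V\oplus\fz)\oplus\bigoplus_{k\in I}W_k\si^+,
$$
where $\fz\subset\fa_0$ and $I$ is a finite set of nonnegative integers. Either
$V=0$ and $\fz$, $I$ are arbitrary, or $V=W_1$, $1\in\fz$ and
$I=\{0,1,\dots,m\}$.
\end{enumerate}
\end{thm}

Both theorems are proved in Section~5.

\section{Lie algebras of even differential operators}

The presence of a nonzero odd subspace ties together the two entries of an even
operator.

\begin{lemma}\label{lem.tie}
Let $\diag(A,B)\in\fS_0$. Then either $A$ and $B$ are both constant, or they
are both nonconstant and have the same order.
\end{lemma}

\Proof The map $P\mapsto AP-PB$ has an eigenvector $P\in U^+$. Hence
$PBP^{-1}=A-\lambda$ for some $\lambda\in\CC$.\QED

\begin{prop}\label{prop.evensolv}
Let $\fS_0$ be solvable, and let $\fg=\pi_1(\fS_0)+\CC\subset\D$. After a
conjugation \eqref{conj} we have $\fS_0\subset\fg+\CC\si_3$ and
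$[\fg,U^\pm]\subset U^\pm$. In particular $[\fS_0,\fS_0]=[\fg,\fg]$ in this
normal form.
\end{prop}

\Proof By Lie's theorem, $\fS_0$ has a common eigenvector $G\in U^+$. After
\eqref{conj} each element of $\fS_0$ has the form $\diag(A,A-\lambda)$ with
$\lambda\in\CC$. The rest follows from \eqref{br1}.\QED

\begin{prop}\label{prop.evenlevi}
Let $\fS_0$ be nonsolvable. Then $\fS_0=\fl\oplus V\oplus\fz$, where
$\fl\simeq\fsl_2$ is embedded in $\D$ by both $\pi_1$ and $\pi_2$, where
$\fz\subset\fa_0$, and where $V$ is zero or a two-dimensional irreducible
$\fl$-module. If $V\neq0$, then $1\in\fz$, and after a conjugation we have
$\fl=W_2$ and $V=W_1$ for a Weyl pair.
\end{prop}

\Proof By Lemma~\ref{lem.tie}, the kernel of $\pi_i$ consists of constant
matrices and is thus central in $\fS_0$. The $\fl$-invariants of $\fS_0$ are
constant by (C1). The decomposition therefore follows from
Lemma~\ref{lem.levi}.

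Let $V\neq0$. Then $V=[\fl,V]$ lies in the ideal
$[\fS_0,\operatorname{rad}\fS_0]$, which acts by nilpotent operators on every
finite-dimensional module. By Engel's theorem it annihilates some nonzero
$G\in U^+$. After \eqref{conj} the elements of $V$ are scalar matrices. By
Lemma~\ref{lem.levi}, $V=W_1$ and $\pi_1(\fl)=W_2$, and so $1\in[V,V]$. For
$a\in\fl$ the difference $\pi_1(a)-\pi_2(a)$ commutes with $W_1$, so it is
constant. Since $\fl=[\fl,\fl]$, it vanishes.\QED

In the nonsolvable case, $U^+\subset\Psi_{12}$ and $U^-\subset\Psi_{21}$ are
submodules for the two embeddings $\pi_1,\pi_2$ of $\fl$. We write $\fl_{m,n}$
for the image of $\diag(J_m,J_n)$. The relation between the two Casimirs in the
next lemma is an instance of Kostant's theorem on tensor products, \cite{Ko},
but we give a direct proof.

\begin{lemma}\label{lem.normal}
Suppose that $U^+$ contains a primitive vector of weight $k$, and let
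$(n+1)^2=\nu_1^2$. Then there is $j\in\{0,\dots,k\}$ such that, after a
conjugation, $\fl=\fl_{n,\,n-k+2j}$ for a Weyl pair. In particular
$\nu_2^2=(n+1-k+2j)^2$.
\end{lemma}

\Proof By \eqref{conj} we may assume that the primitive vector is $1$. Then
$e_1=e_2$, which we call $y$, and $h_2=h_1-k$. Write $h$ for $h_1$. By
\eqref{casimir}, $f_i=\frac14(\nu_i^2-(h_i+1)^2)y^{-1}$. Since
$y^{-1}h=(h+2)y^{-1}$, we obtain $f^j\cdot1=p_j(h)y^{-j}$, where $p_0=1$ and
$$
4p_{j+1}(h)=\big(\nu_1^2-(h+1)^2\big)p_j(h+2)
-\big(\nu_2^2-(h+1-k+2j)^2\big)p_j(h).
$$
As $U^+$ is finite-dimensional, $f^{k+1}\cdot1=0$. By (C3) the polynomial
$p_{k+1}$ is zero. Evaluating the recursion at $h=n$ gives
$$
\prod_{j=0}^k\big(\nu_2^2-(n+1-k+2j)^2\big)=0.
$$
Choose $j$ for which the factor vanishes, and put $x=\frac12(n-h)y^{-1}$. Then
$[y,x]=1$ and $h_1=n-2xy$. Conjugation with $G=y^{-j}$ fixes $e_2$ and changes
$h_2$ into $n-k+2j-2xy$. Finally, $f_i$ is determined by $e_i$, $h_i$ and the
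Casimir, so it agrees with \eqref{Jn}.\QED

\section{The odd subspaces}

We treat in turn the cases in which $\fS_0$ is abelian, solvable and
nonsolvable.

\begin{prop}\label{prop.abelian}
Let $\fS$ be nontriangular, with $\fS_0$ abelian. There is $(P,Q)\in\fS_1$ with
$L=PQ\neq0$ such that, after the conjugation \eqref{conj} with $G=P$,
$$
\fS_0\subset F+\CC\si_3,\qquad \fS_1\subset F\si^+\oplus F\si^-.
$$
Here $F=\CC$ if $\fS_0$ is constant, and otherwise $F$ is the centralizer of
any nonconstant element of $\pi_1(\fS_0)$.
\end{prop}

\Proof Choose $(P,Q)$ with $L\neq0$, and with $L$ nonconstant if this is
possible. After the conjugation $T=(1,L)\in\fS_1$, so $L=T^2\in\fS_0$. For any
$T'=(P',Q')\in\fS_1$ we have
$$
\{T,T'\}=\diag(Q'+P'L,\;Q'+LP').
$$
Put $a=Q'+P'L$, so that
\begin{equation}\label{quad}
P'Q'=P'a-P'^2L.
\end{equation}

Suppose that $L$ is nonconstant. Since $\fS_0$ is abelian, all its entries lie
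in $F=C(L)$. Hence $a$, $P'Q'$ and $[P',L]$ belong to $F$. If $[P',L]\neq0$, we
may take $x=L$, $y=P'$ in Lemma~\ref{lem.ore}. The right-hand side of
\eqref{quad} then has degree two in $y$, a contradiction. Thus $P'\in F$, and
also $Q'\in F$. For $\diag(A,B)\in\fS_0$, repeated use of \eqref{br1} shows
that $U^+$ contains all powers of $A-B$. So $A-B$ is constant by (C3).

In the remaining case $P'Q'$ is constant for every $T'$, and by polarization so
is $a$. By \eqref{quad} and (C3), $P'$ and $Q'$ are constant. For
$\diag(A,B)\in\fS_0$ we get $A-B\in U^+=\CC$, and the abelian algebra
$\pi_1(\fS_0)$ lies in the stated field $F$.\QED

\begin{prop}\label{prop.solv}
Let $\fS$ be nontriangular, with $\fS_0$ solvable and nonabelian. After a
conjugation, all entries of $\fS$ lie in $F+Fy$, with $F$ and $y$ as in
Lemma~\ref{lem.ore}. Moreover, one of the spaces $U^\pm$ lies in $F$.
\end{prop}

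\Proof Apply Proposition~\ref{prop.evensolv}, and then Lemma~\ref{lem.solv}
with $U=U^++U^-$. We get $\fg\subset F+Fy$ and $U^\pm\subset F[y]$. Let $d_\pm$
be the largest degree in $y$ occurring in $U^\pm$. For generic $(P,Q)\in\fS_1$
the operator $PQ\in\fg$ has degree $d_++d_-$. Hence $d_++d_-\leq1$.\QED

For the nonsolvable case we need two families of first-order superalgebras,
built from the pair $z,\pa$:
\begin{align}
\fG_n&=(\fl_{n,n-1}\oplus\fa_0)\oplus
\big(\lan1,z\ran\si^+\oplus\lan\pa,z\pa-n\ran\si^-\big),\label{Gn}\\
\fH_n&=(\fj_n\oplus\fa_0)\oplus
\big(\CC\si^+\oplus(\fj_n\oplus\CC)\si^-\big).\label{Hn}
\end{align}
The structure constants of $\fH_n$ clearly do not depend on $n$. In $\fG_n$,
the operators $1\in\Psi_{12}$ and $\pa\in\Psi_{21}$ are primitive of weight
one, with $f\cdot1=z$ and $f\cdot\pa=z\pa-n$. If $Z=\diag(n,n+1)$, then
\begin{align*}
\{\si^+,\pa\si^-\}&=e,&\{\si^+,(z\pa-n)\si^-\}&=-\tfrac12(Z+h),\\
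\{z\si^+,\pa\si^-\}&=\tfrac12(Z-h),&\{z\si^+,(z\pa-n)\si^-\}&=-f.
\end{align*}
Hence $\fG_n\simeq\fsl(2|1)\oplus\CC$ for all $n$. This is the familiar
realization used in \cite{ST}.

\begin{prop}\label{prop.nonsolv}
Let $\fS$ be nontriangular, with $\fS_0$ nonsolvable. Conjugations, followed by
the substitution of $z,\pa$ for a Weyl pair, transform $\fS$ into a subalgebra
of $\fG_n$, a subalgebra of $\fH_n$, or a superalgebra of Table~1.
\end{prop}

\Proof We use the notation of Proposition~\ref{prop.evenlevi}, and begin with a
general observation. If $\fl=W_2$ consists of scalar matrices, then (C4) and
Schur's lemma give
\begin{equation}\label{decomp}
\fS_1=\bigoplus_k W_kM_k,\qquad M_k\subset M.
\end{equation}
The anticommutator is a nondegenerate symmetric form on $M$, whose isotropic
lines are $\CC\si^+$ and $\CC\si^-$. From
$\{x^k\mu,x^l\mu'\}=\{\mu,\mu'\}x^{k+l}$ we see that
\begin{equation}\label{perp}
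M_k\perp M_l\quad\text{if }k+l\geq3,\text{ or if }k+l=1\text{ and }V=0.
\end{equation}
A constant diagonal conjugation takes any nonisotropic line to $\CC\si_1$, and
conjugation by $\si_1$ exchanges the two isotropic lines. Note also that
$\si_3\notin\fz$ whenever some $M_k$ is a nonisotropic line, because
$\ad\si_3$ does not preserve such a line.

\emph{Case 1: $V\neq0$.} We may take $\fl=W_2$ and $V=W_1$, so
\eqref{decomp} holds. Since $[W_1,W_k]=W_{k-1}$, we have
$M_0\supset M_1\supset M_2\supset\cdots$. As $\fS$ is nontriangular, $M_0$ is
$M$ or a nonisotropic line. By \eqref{perp}, $M_3\subset M_0\cap M_0^\perp=0$.
If $M_2\neq0$, then $M_2\subset M_1\subset M_2^\perp$, so $M_1=M_2$ is an
isotropic line and $M_0=M$. If $M_1=M$, then $\si_3\in\fz$, because
$\{x\si^+,y\si^-\}=\frac12(xy+yx-\si_3)$. Since $1\in\fz$, the possibilities
left are exactly $E_1,\dots,E_{10}$.

From now on $V=0$, so the primitive vectors of $\fS_0$ have weight $0$ or $2$.
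Let $I^\pm$ be the set of highest weights of $U^\pm$, and let $k\in I^+$,
$k'\in I^-$. By complete reducibility there are primitive vectors $T=(P,Q)$ and
$T'=(P',Q')$ in $\fS_1$, of weights $k$ and $k'$, with $P\neq0$ and $Q'\neq0$.
If $\{T,T'\}\neq0$, it is primitive, so $k+k'\in\{0,2\}$. If $\{T,T'\}=0$, then
$P'Q=-PQ'\neq0$. In that case $T^2$ and $T'^2$ are nonzero and primitive, so
$k,k'\leq1$. This leaves the two cases below.

\emph{Case 2: $\fS_1$ contains primitive vectors of weights $0$ and $1$, all of
whose off-diagonal entries are nonzero.} The upper entry of the first vector is
$\fl$-invariant. After we conjugate it to $1$, the algebra $\fl$ consists of
scalar matrices. Since $U^+$ contains a two-dimensional irreducible module,
Lemma~\ref{lem.levi} gives $\fl=W_2$. In \eqref{decomp}, the spaces $M_0$ and
$M_1$ are orthogonal and contain nonisotropic vectors. We may thus take
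$M_1=\CC\si_1$ and $M_0=\CC\si_2$. For $k\geq2$ the space $M_k$ is isotropic
and contained in $M_1^\perp=M_0$, so it is zero. Finally $1=\si_2^2\in\fz$ and
$\si_3\notin\fz$. We obtain $E_{11}$.

\emph{Case 3: $k+k'\in\{0,2\}$ for all $k\in I^+$ and $k'\in I^-$.} Either
$I^+=I^-=\{1\}$, or, after exchanging the components if necessary,
$I^+=\{0\}$ and $I^-\subset\{0,2\}$. In the first situation
Lemma~\ref{lem.normal} gives $\fl=\fl_{n,n\pm1}$. Exchanging the components and
renaming $n$ if necessary, we get $\fl=\fl_{n,n-1}$. By (C4), $U^+=\lan1,x\ran$
and $U^-=\lan y,xy-n\ran$, so $\fS$ becomes a subalgebra of $\fG_n$. In the
second situation the same lemma gives $\fl=\fj_n$. By (C4), $U^+=\CC$ and
$U^-\subset\fj_n\oplus\CC$, so $\fS$ becomes a subalgebra of $\fH_n$.\QED

\noindent{\em Proof of Theorem~\ref{thm.main}.} If $\fS_0$ is solvable, then
$\fS$ is algebraically equivalent to a first-order superalgebra by
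Propositions~\ref{prop.abelian} and~\ref{prop.solv} and Lemma~\ref{lem.embed}.
Otherwise Proposition~\ref{prop.nonsolv} applies.

The entries of Table~1 are closed under the bracket. This follows from
$[W_2,W_k]\subset W_k$, $[W_1,W_k]=W_{k-1}$, $\{W_1,W_1\}=W_2$ and
$$
2\{a\mu,b\mu'\}=\{a,b\}\{\mu,\mu'\}+[a,b][\mu,\mu'],\qquad\mu,\mu'\in M.
$$
They are distinguished by their dimensions, except for $E_5$ and $E_7$. For
these two, $\{\fS_1,\fS_1\}$ is solvable in $E_5$ but not in $E_7$.

Now let $\fS\subset\fD$ be isomorphic to an entry of Table~1. Then either
$\fS_0$ has an odd $\fl$-weight, or $\fS_1$ has weights of both parities. This
excludes Case~3 above. Consequently both projections of $\fl$ are conjugate in
$\Psi$ to $W_2$ for a Weyl pair $x,y$. Their Casimirs equal $1/4$, which is not
the square of a positive integer, so $\fS$ has no nonzero finite-dimensional
module of functions. If $\fS$ were first-order, $x^2$ and $y^2$ would have
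order at most one. Then $x$ and $y$ would have order at most zero, and $[y,x]$
would have negative order by \eqref{poisson}. This contradicts $[y,x]=1$.\QED

\noindent{\em Proof of Theorem~\ref{thm.tri}.} Here $U^-=0$. For i), apply
Proposition~\ref{prop.evensolv}. If $\fg$ is nonabelian, the claim follows from
Lemmas~\ref{lem.solv} and~\ref{lem.embed}. If $\fg=\CC$, the original $\fS_0$
is constant and there is nothing to prove. If $\fg=\lan1,x\ran$, replace $x$ by
$\pa$. At the same time replace each Jordan block of $\ad x$ on $U^+$, of size
$d$ and eigenvalue $\mu$, by $\lan z^ie^{\mu z}\pa^l\mid0\leq i<d\ran$, using a
different $l$ for each block.

Finally, let $\fg$ be abelian of dimension at least three, and take a
nonconstant $x\in\fg$. If $\ad x$ were not nilpotent on $U^+$, then $\fg$ would
have a common eigenvector $w$ with $[x,w]\neq0$. The elements of $\fg$
commuting with $w$ would form a hyperplane consisting of constants by (C1),
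which is impossible. So $\ad x$ is nilpotent on $U^+$. Either
$U^+\subset F=C(x)$, or some $y\in U^+$ satisfies $0\neq[y,x]\in F$, and then
$U^+\subset F[y]$. As $\fg\subset F$, Lemma~\ref{lem.embed} finishes the proof
of i).

For ii), use Proposition~\ref{prop.evenlevi}. By (C4), $U^+$ is a
multiplicity-free $\fl$-module, and $\fz$ acts on it by scalars. This settles
the case $V=0$. If $V\neq0$, use \eqref{decomp} and $[W_1,W_k]=W_{k-1}$.\QED

\section{The QES Lie superalgebras}

We say that $\fS$ is QES if, over some disc, it preserves a nonzero
finite-dimensional subspace of $K^2$. Let $\fN$ be the sum of all
finite-dimensional $\fS$-modules in $K^2$. The finite-dimensional modules are
then exactly those generated by finitely many elements of $\fN$. Algebraic
equivalence does not preserve the QES property, so we first give a criterion in
terms of the original operators. Its first part extends
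\cite[Lemma~6.1]{FGR}, in the solvable case, to arbitrary order.

\begin{thm}\label{thm.crit}
\begin{enumerate}
\item Let $\fS_0$ be solvable. Then $\fS$ is QES if and only if every element
of $\fS_0$ of order zero is constant and $1\notin[\fS_0,\fS_0]$. In this case:
\begin{itemize}
\item[a)] If $\fS_0$ is constant, then $\fN=K^2$.
\item[b)] If $\fS_0$ is abelian and $X\in\fS_0$ is nonconstant, then $\fN$ is
the union of the spaces $\ker\varphi(X)$ over all nonzero polynomials
$\varphi$.
\item[c)] If $\fS_0$ is nonabelian and $X\in[\fS_0,\fS_0]$ is a common
eigenvector of $\ad\fS_0$, then $\fN=\bigcup_k\ker X^k$.
\end{itemize}
\item Let $\fS_0=\fl\oplus V\oplus\fz$ be nonsolvable. If $V\neq0$, then $\fS$
is not QES. If $V=0$, then $\fN=\fN_1\oplus\fN_2$ is finite-dimensional, where
$$
\fN_i=\sum_{r=0}^{\nu_i-1}f_i^r\big(\ker e_i\cap\ker f_i^{\nu_i}\big)
$$
if the $i$-th Casimir is the square of a positive integer $\nu_i$, and
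$\fN_i=0$ otherwise.
\end{enumerate}
\end{thm}

\Proof By the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebra of
$\fS$ is a finitely generated right module over that of $\fS_0$. Hence $\fN$ is
also the sum of all finite-dimensional $\fS_0$-modules. If
$1\in[\fS_0,\fS_0]$, taking traces shows that $\fN=0$. A nonconstant even
element of order zero has two nonconstant entries by Lemma~\ref{lem.tie}. It
has no eigenvector in $K^2$, and again $\fN=0$.

Assume now the conditions in i). Case a) is clear. In case c),
Proposition~\ref{prop.evensolv} shows that $[\fS_0,\fS_0]$ contains no nonzero
constant matrix. So $X$ is nonconstant in both b) and c), and its two entries
have positive order. The kernels in the statement are therefore
finite-dimensional, and $\ker X\neq0$ on a suitable disc. They are
$\fS_0$-invariant, since $[Y,X]=\lambda X$ implies $[Y,X^k]=k\lambda X^k$, and
$\lambda=0$ in case b). Conversely, on a finite-dimensional module $X$
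satisfies a polynomial equation, and in case c) it is nilpotent by Lie's
theorem.

In ii), $V\neq0$ implies $1\in[\fS_0,\fS_0]$. Let $V=0$. The projections of
$K^2$ on its components commute with $\fS_0$, and $\fz$ acts on each component
by scalars. By \eqref{casimir}, a nonzero finite-dimensional $\fl$-module in
the $i$-th component is a sum of irreducible modules of dimension $\nu_i$. It
is thus contained in $\fN_i$. Conversely, $\ker e_i\cap\ker f_i^{\nu_i}$ is
finite-dimensional and $h_i$-invariant, so $\fN_i$ is a finite-dimensional
$\fl$-module.\QED

We can now list the QES superalgebras. Let $\cP_n$ be the space of polynomials
of degree at most $n$, and let
$$
\fb=\CC z\pa\oplus\CC[\pa].
$$

\begin{thm}\label{thm.qes}
A finite-dimensional Lie superalgebra with $\{\fS_1,\fS_1\}\neq0$ is isomorphic
to a QES subalgebra of $\fD$, of any order, if and only if it is isomorphic to
a subalgebra of one of the superalgebras in Table~2.
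\end{thm}

\begin{table}[ht]
\caption{The five families of QES superalgebras.}
\begin{center}\small
\begin{tabular}{c|l|l|l}
Label & Even subspace & Odd subspace & Module\\
\hline\hline
$\fG_n$ & $\fl_{n,n-1}\oplus\fa_0$ &
$\lan1,z\ran\si^+\oplus\lan\pa,z\pa-n\ran\si^-$ & $\cP_n\oplus\cP_{n-1}$\\
$\fH_n$ & $\fj_n\oplus\fa_0$ & $\CC\si^+\oplus(\fj_n\oplus\CC)\si^-$ &
$\cP_n\oplus\cP_n$\\
\hline
$\fA$ & $\fb\oplus\CC\si_3$ & $\CC[\pa]\si^+\oplus\CC[\pa]\si^-$ &
$\cP_n\oplus\cP_n$\\
$\fB$ & $\fb\oplus\CC\si_3$ & $\CC\si^+\oplus\fb\,\si^-$ &
$\cP_n\oplus\cP_n$\\
\hline
$\fC(R)$ & $R\oplus\CC\si_3$ & $R\si^+\oplus R\si^-$ & $\ker x\oplus\ker x$
\end{tabular}
\end{center}
{\footnotesize Here $n$ is any positive integer, and $R\subset\D$ is a
commutative unital algebra containing an operator $x$ of positive order.}
\end{table}

\Remark The last three families are infinite-dimensional, but every finite
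subset of them generates a finite-dimensional subalgebra. The algebras $R$ are
described by the theory of Burchnall, Chaundy and Krichever, \cite{BC},
\cite{Kr}.
\medskip

\Proof The last column of Table~2 shows that the condition is sufficient. Let
$\fS$ be QES. If $\fS_0$ is nonsolvable, then $\fS$ is isomorphic to a
subalgebra of $\fG_n$ or $\fH_n$, by Proposition~\ref{prop.nonsolv} and
Theorem~\ref{thm.main}. The isomorphism classes of these two superalgebras do
not depend on $n\in\CC$, so we may take $n$ to be a positive integer.

Let $\fS_0$ be abelian, and apply Proposition~\ref{prop.abelian}. If $F=\CC$,
then $\fS\subset\fC(\CC[\pa])$. Otherwise $F=C(x)$, where $x\in\D$ has positive
order by Theorem~\ref{thm.crit}. Put $R=F\cap\D$. The map
$$
a+c\si_3+p\si^++q\si^-\;\mapsto\;La+c\si_3+Lp\si^++q\si^-,
\qquad a,p,q\in F,\quad c\in\CC,
$$
is injective and preserves brackets. An odd element $(P',Q')$ of the original
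superalgebra has $p=P'P^{-1}$ and $q=PQ'\in\D$ after the conjugation, so that
$Lp=pL=P'Q\in\D$. The entries $a$ lie in $\fg\subset\D$. Hence the image of
$\fS$ is contained in $\fC(R)$.

Let $\fS_0$ be solvable and nonabelian, in the form of
Proposition~\ref{prop.evensolv}. Let $x\in[\fg,\fg]$ be a common eigenvector of
$\ad\fg$. By Theorem~\ref{thm.crit} it has positive order. By
Lemma~\ref{lem.cent}, extracting a root, we can write $F=C(x)=\CC((s^{-1}))$
with $x=s^r$ and $r>0$. Since $\fg$ is nonabelian and $[\fg,x]\subset\CC x$, we
have $\fg=\CC H\oplus(\fg\cap F)$ with $[H,x]=-rx$. Then $[H,s]=-s$. As $\ad H$
raises orders by a bounded amount, it acts term by term on Laurent series:
$$
\Big[H,\sum c_ks^k\Big]=-\sum kc_ks^k.
$$
A finite-dimensional $\ad H$-invariant subspace of $F$ is therefore spanned by
powers of $s$. Since $\fg\cap F$ consists of differential operators, it
contains no negative powers. Thus
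\begin{equation}\label{gb}
\fg\subset\CC H\oplus\CC[s].
\end{equation}
By Lie's theorem $\ad x$ is nilpotent on $U^\pm$, so $U^\pm\subset F[H]$. The
coefficients of the elements of $U^\pm$ span a finite-dimensional
$\ad H$-invariant subspace of $F$. Hence
\begin{equation}\label{Ub}
U^\pm\subset\CC[s,s^{-1}][H].
\end{equation}
This ring has no zero divisors and is graded by the powers of $s$. Conjugation
by $\diag(1,s^c)$, $c\in\mathbb Z$, shifts the gradings of $U^+$ and $U^-$ in
opposite directions, and preserves $\CC H+\CC[s]+\CC\si_3$.

The degree count in Proposition~\ref{prop.solv} shows that, after exchanging
the components if necessary, $U^+\subset F$ and $U^-\subset F+FH$. Shift so
that the lowest power of $s$ occurring in $U^+$ is $s^0$. For generic
$(P,Q)\in\fS_1$, the lowest power of $s$ in $PQ\in\fg$ is then the lowest one
occurring in $U^-$. By \eqref{gb} it is nonnegative. If $U^-\subset\CC[s]$, the
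substitution $s\mapsto\pa$, $H\mapsto z\pa$ embeds $\fS$ in $\fA$. Otherwise a
generic element has $Q=q_1H+q_0$ with $q_0,q_1\in\CC[s]$ and $q_1\neq0$. By
\eqref{gb} the product $Pq_1$ is constant, so $P$ and $q_1$ are both constant.
As generic elements span $\fS_1$, we get $U^+=\CC$ and
$U^-\subset\CC H\oplus\CC[s]$. The same substitution embeds $\fS$ in $\fB$.\QED

For triangular superalgebras with abelian even part we have only the criterion
of Theorem~\ref{thm.crit}. For the other triangular ones the isomorphism
classes are as follows.

\begin{prop}
Let $\fS$ be triangular, with $\fS_0$ nonabelian. It is isomorphic to a QES
subalgebra of $\fD$ if and only if one of the following holds:
\begin{enumerate}
\item $\fS$ is isomorphic to a subalgebra of
$(\fb\oplus\CC\si_3)\oplus\CC[\pa][z\pa]\,\si^+$.
\item $\fS$ is as in Theorem~\ref{thm.tri}~ii), with $V=0$ and all elements of
$I$ of the same parity.
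\end{enumerate}
\end{prop}

\Proof The superalgebra in i) preserves $\cP_n\oplus\cP_n$. Conversely, if
$\fS$ is QES and $\fS_0$ is solvable, then \eqref{gb} and \eqref{Ub} remain
valid, and a large enough shift gives $U^+\subset\CC[s][H]$.

If $\fS$ is QES and $\fS_0$ is nonsolvable, then $V=0$ and one of the $\nu_i$
is an integer, by Theorem~\ref{thm.crit}. By Lemma~\ref{lem.normal} so is the
other, and $k\equiv\nu_1+\nu_2\pmod2$ for all $k\in I$. Conversely, let
$\eta\in\{0,1\}$ be the common parity, and take $\fl=\fl_{n+\eta,n}$ with $n$ a
positive integer. The operators $1\in\Psi_{12}$ and $\pa\in\Psi_{22}$ generate
finite-dimensional modules, and hence so does $\pa^j\in\Psi_{12}$. It is
primitive of weight $2j+\eta$. This realizes every set $I$ of parity $\eta$,
and the resulting superalgebra preserves $\cP_{n+\eta}\oplus0$.\QED

We end with three consequences of the classification.

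\begin{cor}
\begin{enumerate}
\item The only simple finite-dimensional graded subalgebras of $\fD$ with
nonzero odd subspace are, up to isomorphism, $\osp(1|2)$ and $\fsl(2|1)$.
\item No graded subalgebra of $\fD$ is isomorphic to $\mathfrak q(2)$.
\item For every $m\geq1$ there is a QES superalgebra of order $m$, with
$\{\fS_1,\fS_1\}\neq0$, which is not isomorphic to any QES subalgebra of $\fD$
of lower order.
\end{enumerate}
\end{cor}

\Proof i) A simple $\fS$ with $\fS_1\neq0$ satisfies $\fS_0=\{\fS_1,\fS_1\}$.
Its even part is nonsolvable, because a Lie superalgebra with solvable even
part is solvable, \cite{Ka}. So Proposition~\ref{prop.nonsolv} applies. The
entries of Table~1 have a nonzero center. A nontriangular nonsolvable
subalgebra of $\fH_n$ meets the ideal $(\fj_n\oplus\CC)\lan1,\si^-\ran$ in a
nonzero proper ideal. In $\fG_n$, the space $\fS_1$ consists of one or two
two-dimensional irreducible $\fl$-modules, which generate $\osp(1|2)$ and
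$\fsl(2|1)$ respectively.

ii) The odd part of $\mathfrak q(2)$ has highest weights $0$ and $2$, and its
component of highest weight $2$ has a nonzero bracket with itself. This
happens neither in $\fG_n$, nor in $\fH_n$, nor in Table~1. (The realizations
in \cite{DV} and \cite{BH} are not graded.)

iii) Let $\fb_m=\lan z\pa,1,\pa,\dots,\pa^m\ran$, and take
$$
\fS=(\fb_m\oplus\CC\si_3)\oplus(\CC\si^+\oplus\fb_m\si^-)\subset\fB.
$$
Its even part is solvable, and $\dim[\fS_0,\fS_0]=m$. In any QES realization,
\eqref{gb} shows that $[\fg,\fg]$ is spanned by $m$ distinct positive powers of
$s$. These are differential operators of distinct positive orders, so one of
them has order at least $m$.\QED

\end{document}
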